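\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of singularity formation at multiple times]
{A short proof of singularity formation and regularization at multiple times in the viscous Hamilton--Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mizoguchi and Souplet proved that viscosity solutions of $u_t-\Delta u=|\nabla u|^p$, $p>2$, can lose and recover the Dirichlet condition arbitrarily many times, in any smooth bounded domain. On an interval, they proved that there are finitely many transitions between classical behavior and loss of the boundary condition, and that every finite pattern of transitions occurs. We give a short proof of all four of their main theorems. Two explicit barriers control the boundary behavior. One application of the Poincar\'e--Miranda theorem replaces the iterated selection of critical parameters. In one dimension, a modified intersection number, which is monotone for all initial data, counts the transitions.
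\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Problem}
Let $p>2$, let $\Omega\subset\R^n$ be a smooth bounded domain, and let $\phi$ belong to
\[
X:=\{\phi\in C^1(\overline\Omega);\ \phi\ge0,\ \phi=0\text{ on }\partial\Omega\}.
\]
We study the problem
\begin{equation}\label{vhj}
\begin{cases}
Pu:=u_t-\Delta u-|\nabla u|^p=0, & x\in\Omega,\ t>0,\\
u=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=\phi(x), & x\in\Omega.
\end{cases}
\end{equation}
Its classical solution exists up to a time $T(\phi)\in(0,\infty]$. When this time is finite, the solution ends in \emph{gradient blow-up} (GBU). Barles and Da Lio \cite{BDL} showed that it extends to a unique global viscosity solution $u=u(\phi)$, continuous up to the boundary, which is the value function of a stochastic exit time problem. The extension may become positive somewhere on $\partial\Omega$ \cite{PS1,QR}. This is called \emph{loss of boundary conditions} (LBC). GBU can also occur without LBC \cite{PS1}, and every solution is classical for large times \cite{PZ}. The intermediate times were described in \cite{PS2} for a special class of one-dimensional data.

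Mizoguchi and Souplet \cite{MS} then showed how varied the intermediate behavior can be. They went on to classify the one-dimensional rates and profiles in \cite{MS2}. Our aim is to give simple proofs of the four main theorems of \cite{MS}, which we state with the same numbers. References to \cite{MS} are to the 2020 arXiv version.

\subsection{Results in general domains}
We call $u$ \emph{classical} on a time interval $I$ if $u\in C^{2,1}(\overline\Omega\times I)$ and $u=0$ on $\partial\Omega\times I$. A time $t>0$ has
\begin{itemize}
\item \emph{type $C$} if $u$ is classical on a neighborhood of $t$;
\item \emph{type $L$} if $\max_{\partial\Omega}u(\cdot,t)>0$.
\end{itemize}
The times of these two types form disjoint open sets.

\begin{theorem}\label{T1}
For every $m\ge2$ there exist $\phi\in X$ and times $T(\phi)<\tau_1<\dots<\tau_m$ of type $L$ such that $u$ is classical on a nonempty open subinterval of each $(\tau_i,\tau_{i+1})$.
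\end{theorem}

\begin{theorem}\label{T2}
In Theorem~\ref{T1} one can also arrange that the first GBU occurs without LBC: $u=0$ on $\partial\Omega\times[0,T(\phi)+\tau]$ for some $\tau\in(0,\tau_1-T(\phi))$.
\end{theorem}

\subsection{Results in one space dimension}
Let $\Omega=(0,1)$. We say that $t$ has \emph{type $C$ at $0$} if $u\in C^{2,1}([0,\frac12]\times I)$ and $u(0,\cdot)=0$ on $I$, for some neighborhood $I$ of $t$. We say that $t$ has \emph{type $L$ at $0$} if $u(0,t)>0$. The limit $u_x(0,t):=\lim_{x\to0}u_x(x,t)$ exists in $\R\cup\{+\infty\}$ (see Lemma~\ref{profile}), and the \emph{transition set} is
\[
\cT:=\{t>0;\ u(0,t)=0,\ u_x(0,t)=\infty\}.
\]
The equation has the singular steady state
\[
U(x)=c_px^\alpha,\qquad \alpha=\frac{p-2}{p-1},\qquad c_p=\frac{(p-1)^\alpha}{p-2},
\]
for which $U'(x)=((p-1)x)^{-1/(p-1)}$. Let $N(0)\le\infty$ denote the number of sign changes of $\phi-U$ in $(0,1)$.

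\begin{theorem}\label{T3}
Let $\Omega=(0,1)$ and $\phi\in X$.

{\rm(i)} The set $\cT$ is finite, and $\#\cT\le N(0)$.

{\rm(ii)} On each component of $(0,\infty)\setminus\cT$, either all times have type $C$ at $0$ or all times have type $L$ at $0$.
\end{theorem}

\begin{theorem}\label{T4}
Let $\Omega=(0,1)$, $\ell\ge1$, and let $\sigma_0,\dots,\sigma_\ell\in\{C,L\}$ with $\sigma_0=\sigma_\ell=C$. There exist $\phi\in X$ and $0=t_0<t_1<\dots<t_\ell<t_{\ell+1}=\infty$ such that:
\begin{itemize}
\item $\cT=\{t_1,\dots,t_\ell\}$;
\item for $0\le j\le\ell$, every time in $(t_j,t_{j+1})$ has type $\sigma_j$ at $0$;
\item $u\in C^{2,1}([\frac12,1]\times(0,\infty))$ and $u(1,t)=0$ for all $t>0$.
\end{itemize}
\end{theorem}

Equal consecutive letters are allowed, and they are the main difficulty. The pair $CC$ is GBU without LBC. The pair $LL$ is the \emph{bouncing} discovered in \cite{MS}, where the boundary condition holds for a single instant.

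\subsection{Differences from the earlier proof}
The only earlier proof known to us is that of \cite{MS}. We keep its overall plan: the data are built from pieces at widely separated distances from the boundary, and the transitions are counted through intersections with $U$. Three parts change.

(i) In \cite{MS}, Theorem~\ref{T4} is obtained by choosing critical parameters one after another. Each must be shown to depend continuously on the remaining ones, which requires comparing the solution with a rescaled second solution through a further zero number. Here all parameters are chosen at once, and no such continuity is needed. The argument works in every dimension and gives Theorem~\ref{T2} without the boundary profile estimate used for it in \cite{MS}.

(ii) The specially shaped bumps and linking functions of \cite{MS} are replaced by a smoothed step function times $x^\alpha$, whose intersections with $U$ are immediate to count.

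(iii) The number of sign changes of $u-U$ need not be monotone in time \cite[Proposition~6.3]{MS}. That paper therefore also counts the zeros of the truncated solutions minus regular steady states, and it uses the zero number of $u_t$. We need only one counting function.

We use no lemma of \cite{MS}. Apart from standard parabolic estimates and plane topology, our inputs are the existence and approximation theory recalled in Section~\ref{S2}, the Poincar\'e--Miranda theorem, and Angenent's theorem on the finiteness of zeros.

\subsection{Ideas of proofs}
Both types of time survive small uniform perturbations of $\phi$, while arbitrarily small data can cause LBC at an arbitrarily early time (Section~\ref{S3}). It follows that the size of $\phi$ in the $i$th of a sequence of thin layers decides the type of a time $s_i$. This proves Theorem~\ref{T1}.

To obtain a repeated letter, we put an extra layer between the two layers concerned and leave its height free. At one extreme height the type does not change, and at the other the opposite type appears. These are disjoint open conditions, so some choice of the free heights avoids all of them (Section~\ref{S4}).

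In one dimension, we count the sign changes of $u-U$ after appending a negative sign at $x=1$. This number drops at each transition, and its parity records the type (Section~\ref{S6}). Our data have just enough sign changes to account for the prescribed transitions, so no others occur.

\section{Preliminary results I: approximation and comparison}\label{S2}

For $k\ge1$, let $F_k(s)=s^{p/2}$ on $[0,k]$, continued for $s>k$ by its tangent line at $k$. Set $H_k(\xi)=F_k(|\xi|^2)$. These functions are convex, have locally Lipschitz gradients and quadratic growth, and increase to $|\xi|^p$. They satisfy $H_k(\xi)\ge|\xi|^2$ and $|\nabla H_k(\xi)|\le p|\xi|^{-2}H_k(\xi)^{3/2}$ for $|\xi|\ge1$, so they are admissible truncations in the sense of \cite[Section~3]{PS2}. We take the following facts from there (see also \cite{BDL,PZ}).

\begin{itemize}
\item[(F1)] The solution $u$ is nonnegative, belongs to $C(\overline\Omega\times[0,\infty))\cap C^{2,1}(\Omega\times(0,\infty))$, and satisfies $Pu=0$ in $\Omega\times(0,\infty)$. It is classical on $(0,T(\phi))$. If $T(\phi)<\infty$, then $\|\nabla u(t)\|_\infty\to\infty$ as $t\uparrow T(\phi)$.
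\item[(F2)] Problem \eqref{vhj} with $|\nabla u|^p$ replaced by $H_k(\nabla u)$ has a global classical solution $u_k\ge0$. The $u_k$ increase to $u$ and converge in $C^{2,1}_{\rm loc}(\Omega\times(0,\infty))$.
\item[(F3)] For each $t_0\in(0,T(\phi))$ there are $M,k_0>0$ such that $|\partial_tu_k|\le M$ in $\Omega\times[t_0,\infty)$ for $k\ge k_0$. Hence $|u_t|\le M$ there.
\end{itemize}

We use the comparison principle in the following form.

\begin{lemma}\label{comp}
Let $D$ be a relatively open subset of $\Omega\times(t_1,t_2]$ and let $f,g\in C(\overline D)\cap C^{2,1}(D)$. If $Pf\le Pg$ in $D$ and $f\le g$ on $\overline D\setminus D$, then $f\le g$ in $D$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eta>0$, the function $f-g-\eta(t-t_1)$ attains a positive maximum at a point of $D$. There $\nabla f=\nabla g$, $\Delta f\le\Delta g$ and $f_t\ge g_t+\eta$, so $Pf>Pg$.
\end{proof}

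Since $Pu_k\le0$ and $u_k=0$ on $\partial\Omega$, we may compare with $u_k$ and let $k\to\infty$. Thus, for $w$ continuous in $\overline\Omega\times[t_1,t_2]$ and $C^{2,1}$ in $\Omega\times(t_1,t_2]$,
\begin{equation}\label{super}
Pw\ge0,\quad w\ge0\text{ on }\partial\Omega,\quad w(\cdot,t_1)\ge u(\cdot,t_1)\quad\Longrightarrow\quad w\ge u.
\end{equation}
In particular, for $\phi,\psi\in X$ and a constant $\gamma\ge0$,
\begin{equation}\label{contr}
\phi\le\psi+\gamma\quad\Longrightarrow\quad u(\phi)\le u(\psi)+\gamma.
\end{equation}

Write $\delta(x)=\dist(x,\partial\Omega)$. The next lemma is the Bernstein argument of \cite{PZ}, which is also used in \cite[Section~2]{MS}.

\begin{lemma}\label{bern}
If $0<a<b$ and $u\le A\delta$ in $\Omega\times[a,b]$, then $u$ is classical on $(a,b)$.
\end{lemma}

\begin{proof}
Let $v=u_k$ and $\Lambda=\partial_t-\Delta-\nabla H_k(\nabla v)\cdot\nabla$. By interior Schauder estimates we may differentiate the equation for $v$, which gives $\Lambda|\nabla v|^2=-2|D^2v|^2\le0$. Convexity and $H_k(0)=0$ give $\Lambda v\le0$, so $\Lambda v^2\le-2|\nabla v|^2$. Hence
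\[
Y:=(t-a)|\nabla v|^2+v^2\quad\text{satisfies}\quad\Lambda Y\le0\ \text{ in }\Omega\times(a,b].
\]
Since $0\le v\le A\delta$, we have $|\nabla v|\le A$ on $\partial\Omega$. The maximum principle then bounds $Y$ independently of $k$. So $\nabla u_k$ is uniformly bounded on $\overline\Omega\times[a',b]$ for each $a'>a$. Parabolic $L^q$ and Schauder estimates up to the boundary give the conclusion as $k\to\infty$.
\end{proof}

\section{Preliminary results II: LBC and stability of the two types}\label{S3}

Our first barrier lives on a ball that slides toward the boundary. Barriers with infinite slope on a sphere are familiar from the theory of state constraints and H\"older estimates \cite{LL,CLP,Ba}; see \cite{CS} for parabolic H\"older estimates by barriers. The conclusion is a variant of the one reached in \cite{PS1,MS} by rescaling a solution that is already known to undergo LBC.

\begin{proposition}\label{lbc}
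There is $K=K(n,p)>0$ with the following property. Let $a\in\partial\Omega$, $|e|=1$ and $\eps>0$, and suppose that $\overline B(a+s\eps e,\eps)\subset\Omega$ for $1<s\le2$. If $\phi\ge K\eps^\alpha$ on $\overline B(a+2\eps e,\eps)$, then $u(a,\eps^2)\ge\eps^\alpha$.
\end{proposition}

\begin{proof}
The function $\eps^{-\alpha}u(a+\eps x,\eps^2t)$ solves the same equation, so we may take $a=0$ and $\eps=1$. Let $W(x)=(1-|x|^2)^\beta$ with $\beta=\alpha/2$. Near the unit sphere, $|\nabla W|^p$ is of order $(1-|x|)^{-p(1-\beta)}$, while $|\nabla W|+|\Delta W|=O((1-|x|)^{-(2-\beta)})$. Since $\beta<\alpha$, we have $p(1-\beta)>2-\beta$. Therefore
\[
\mu:=1+\sup_{|x|<1}\bigl(|\nabla W|+|\Delta W|-|\nabla W|^p\bigr)\in[1,\infty).
\]
Set $K=\mu+2$. On the balls $B_t=\overline B((2-t)e,1)\subset\Omega$, $0\le t<1$, define
\[
v(x,t)=W\bigl(x-(2-t)e\bigr)+1+\mu(1-t).
\]
Then $Pv\le-1$ inside these balls, and $v(\cdot,0)\le K\le\phi$ on $B_0$.

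Suppose that, for some $t_1<1$, the minimum of $u-v$ over $\{x\in B_t,\ 0\le t\le t_1\}$ is negative. It is attained at some $(x,t)$ with $t>0$. We cannot have $x\in\partial B_t$, because $u(\cdot,t)$ is $C^1$ near $B_t$ while $v$ has inward derivative $+\infty$ there. So $\nabla u=\nabla v$, $\Delta u\ge\Delta v$ and $u_t\le v_t$ at $(x,t)$. This gives $0=Pu\le Pv\le-1$, a contradiction.

Thus $u\ge v$, and in particular $u((1-t)e,t)\ge1$ for $t<1$. Let $t\to1$ and use the continuity of $u$.
\end{proof}

The second barrier absorbs a small constant added to a classical solution. The use of a constant that decreases in time comes from \cite{PZ}.

\begin{proposition}\label{stab}
Let $\psi\in X$ and let $J$ be a compact interval of times of type $C$ for $u(\psi)$. There is $\gamma>0$ such that, whenever $\phi\in X$ and $\phi\le\psi+\gamma$, all times in $J$ have type $C$ for $u(\phi)$.
\end{proposition}

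\begin{proof}
Write $J=[a,b]$. Choose $\eta\in(0,a/2)$ such that $v=u(\psi)$ is classical on $I=[a-2\eta,b+\eta]$. Put $B=p(1+\max_{\overline\Omega\times I}|\nabla v|)^{p-1}$. Let $\zeta\ge0$ solve $-\Delta\zeta=1$ in $\Omega$ with $\zeta=0$ on $\partial\Omega$. Set $\chi=\kappa(1-e^{-B^2\zeta})$, where $\kappa>0$ is so small that $|\nabla\chi|\le1$. Then, for some constant $c>0$,
\[
P(v+\chi)\ge-\Delta\chi-B|\nabla\chi|
=\kappa B^2e^{-B^2\zeta}\bigl(1-B|\nabla\zeta|+B^2|\nabla\zeta|^2\bigr)\ge c.
\]
Take $g\in C^1(I)$ with $g\ge0$, $g(a-2\eta)=1$, and $g=0$ on $[a-\eta,b+\eta]$. Let $\gamma=c/\max|g'|$. Then $w=v+\chi+\gamma g(t)$ satisfies $Pw\ge0$ and $w\ge0$. By \eqref{contr}, we have $w\ge u(\phi)$ at time $a-2\eta$. Hence \eqref{super} yields
\[
u(\phi)\le v+\chi\le A\delta\quad\text{in }\Omega\times[a-\eta,b+\eta]
\]
for some $A$, and Lemma~\ref{bern} applies.
\end{proof}

Type $L$ is stable by \eqref{contr} and the continuity of $u$. So, for $\sigma\in\{C,L\}$ and any compact interval $J\subset(0,\infty)$, possibly a single point,
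\begin{equation}\label{open}
\{\phi\in X;\ \text{all times in $J$ have type $\sigma$}\}\ \text{ is open for }\|\cdot\|_\infty.
\end{equation}

\section{Proofs of Theorems~\ref{T1} and \ref{T2}}\label{S4}

Let $\Gamma$ be a connected component of $\partial\Omega$ and let $d(x)=\dist(x,\Gamma)$. Fix any $r>0$ so small that $d$ is smooth and equal to $\delta$ on $\{x\in\Omega;\ d\le r\}$, and that $d(a+se_a)=s$ for $a\in\Gamma$ and $0\le s\le r$. Here $e_a$ is the inward unit normal.

Let $m\ge1$, and consider numbers
\[
0<l_0<r_0<l_1<r_1<\dots<l_{2m}<r_{2m}=r.
\]
For each $i\ge1$ fix a smooth nondecreasing function $\rho_i$ on the \emph{gap} $[r_{i-1},l_i]$, equal to $0$ near $r_{i-1}$ and to $1$ near $l_i$. Given heights $\theta=(\theta_0,\dots,\theta_{2m})\in[0,K]^{2m+1}$ with $\theta_0=\theta_{2m}=0$, set
\begin{equation}\label{data}
\phi_\theta=\Theta(d)\,d^\alpha,\qquad
\Theta=\begin{cases}
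\theta_i&\text{on }[l_i,r_i],\\
\theta_{i-1}+(\theta_i-\theta_{i-1})\rho_i&\text{on }[r_{i-1},l_i],\\
0&\text{outside }[l_0,r].
\end{cases}
\end{equation}
Then $\phi_\theta\in X\cap C_c^\infty(\Omega)$, and $\phi_\theta$ depends linearly on $\theta$. We attach to the two types the heights $\lambda(C)=0$ and $\lambda(L)=K$.

\begin{lemma}\label{layers}
One can choose the $l_i$, the $r_i$ and times $0<s_0<\dots<s_{2m}$ so that, for every $\theta$, we have $T(\phi_\theta)>s_0$ and, for $0\le i\le j\le2m$ and $\sigma\in\{C,L\}$,
\begin{equation}\label{rule}
\theta_i=\dots=\theta_j=\lambda(\sigma)\quad\Longrightarrow\quad\text{all times in $[s_i,s_j]$ have type $\sigma$.}
\end{equation}
\end{lemma}

\begin{proof}
We go down from $i=2m$ to $i=0$, with $s_{2m+1}=\infty$. Given $r_i$, choose $h_i\in X$ with $h_i\ge Kr^\alpha$ on $\{r_i\le d\le r\}$. Then choose
\[
0<s_i<\min\{T(h_i),\ r_i^2/9,\ s_{i+1}\}.
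\]
For each $j\ge i$ we have $[s_i,s_j]\subset(0,T(h_j))$. Let $\gamma_i>0$ be a value of $\gamma$ in Proposition~\ref{stab} that works for all the pairs $(h_j,[s_i,s_j])$, $j\ge i$. Choose $l_i\in(0,\sqrt{s_i})$ with $Kl_i^\alpha\le\gamma_i$, and put $r_{i-1}=l_i/2$ if $i\ge1$.

Suppose that $\theta_i=\dots=\theta_j=0$. Then $\phi_\theta\le\gamma_i$ where $d\le l_i$, and $\phi_\theta\le h_j$ elsewhere. So $\phi_\theta\le h_j+\gamma_i$, and all times in $[s_i,s_j]$ have type $C$. In the same way $\phi_\theta\le h_0$ for every $\theta$. By Proposition~\ref{stab}, all times in $(0,s_0]$ have type $C$, so $T(\phi_\theta)>s_0$.

Suppose that $\theta_i=\dots=\theta_j=K$. Let $t\in[s_i,s_j]$, $\eps=\sqrt t$ and $a\in\Gamma$. On $\overline B(a+2\eps e_a,\eps)$ we have $d\in[\eps,3\eps]\subset[l_i,r_j]$, so $\phi_\theta\ge K\eps^\alpha$ there. Proposition~\ref{lbc} gives $u(a,t)>0$.
\end{proof}

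\begin{proof}[Proof of Theorem~\ref{T1}]
Take $\theta=(0,K,0,K,\dots,K,0)$ and $\tau_i=s_{2i-1}$. By \eqref{rule}, each $\tau_i$ has type $L$ and each $s_{2i}$ has type $C$. Since $u=0$ on $\partial\Omega$ up to time $T(\phi_\theta)$, we have $\tau_1>T(\phi_\theta)$.
\end{proof}

Now let $\sigma_0,\dots,\sigma_\ell\in\{C,L\}$ be any word with $\ell\ge1$ and $\sigma_0=\sigma_\ell=C$. Define
\[
i_0=0,\qquad i_j-i_{j-1}=\begin{cases}1&\text{if }\sigma_j\ne\sigma_{j-1},\\2&\text{if }\sigma_j=\sigma_{j-1}.\end{cases}
\]
Then $i_j$ is even exactly when $\sigma_j=C$, so $i_\ell=2m$ for some $m\ge1$. We apply Lemma~\ref{layers} with this $m$ and put $S_j=s_{i_j}$.

\begin{proposition}\label{select}
There is $\theta$ such that $u(\phi_\theta)$ has the following properties.

{\rm(a)} Each $S_j$ has type $\sigma_j$, and $S_0<T(\phi_\theta)$.

{\rm(b)} Each $(S_{j-1},S_j)$ contains a time which has neither type.

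{\rm(c)} If $\sigma_{j-1}=\sigma_j$, then $[S_{j-1},S_j]$ contains no time of the type opposite to $\sigma_j$.
\end{proposition}

We use the Poincar\'e--Miranda theorem \cite{Ku}: a continuous map $f$ from a cube in $\R^q$ to $\R^q$ has a zero if each component $f_i$ is positive on one of the two faces orthogonal to the $i$th axis and negative on the other. Topological selection of several parameters is a standard device in blow-up constructions; see \cite{Me}, and \cite{MS2} for the construction of solutions of this equation with given blow-up rates.

\begin{proof}
Fix $\theta_{i_j}=\lambda(\sigma_j)$ for all $j$. This gives (a). It also gives (b) when $\sigma_{j-1}\ne\sigma_j$, since an interval is connected.

For each $j$ with $\sigma_{j-1}=\sigma_j$ one height, $\theta_{i_j-1}$, remains free. If there is no such $j$ we are done. Otherwise let $Q$ be the cube of free heights, and for each such $j$ define
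\begin{align*}
A_j&=\{\theta\in Q;\ \text{all times in $[S_{j-1},S_j]$ have type $\sigma_j$}\},\\
B_j&=\{\theta\in Q;\ \text{some time in $[S_{j-1},S_j]$ has the opposite type}\}.
\end{align*}
These sets are disjoint, and they are open in $Q$ by \eqref{open}. By \eqref{rule}, $A_j$ contains the face $\{\theta_{i_j-1}=\lambda(\sigma_j)\}$ and $B_j$ contains the opposite face. The continuous function
\[
f_j(\theta)=\dist(\theta,Q\setminus A_j)-\dist(\theta,Q\setminus B_j)
\]
is positive on $A_j$ and negative on $B_j$. Hence the $f_j$ have a common zero $\theta$, which lies in no $A_j$ and in no $B_j$. This is (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply Proposition~\ref{select} to the word formed by $CC$ followed by as many copies of $LC$ as there are required losses. By (a) and (b), $S_0<T(\phi_\theta)<S_1$. By (c), $u=0$ on $\partial\Omega\times[0,S_1]$. Take $\tau=S_1-T(\phi_\theta)$ and $\tau_i=S_{2i}$. The times $S_{2i+1}$ have type $C$.
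\end{proof}

\begin{remark}
Proposition~\ref{select} says more than Theorem~\ref{T2}. In any domain it gives any number of singular episodes without LBC, placed in any order among the episodes with LBC.
\end{remark}

\section{Estimates for $n=1$}\label{S5}

From now on $\Omega=(0,1)$ and $w:=u-U$. The following dichotomy is due to Porretta and Souplet \cite[Section~5]{PS2}. We include its short proof.

\begin{lemma}\label{profile}
If $t>0$ does not have type $C$ at $0$, then there are $M,a>0$ such that $|w_x(x,t)|\le Mx$ for $0<x<a$.
\end{lemma}

\begin{proof}
Take $M,k_0$ from (F3) with some $t_0<t$. For $k\ge k_0$ and $s\ge t_0$, the function $q=\partial_xu_k(\cdot,s)$ satisfies
\[
q(0)\ge0,\qquad -|q|^p-M\le q'\le M.
\]
If $q(0)\le A$ for all $k\ge k_0$ and all $s$ near $t$, then $-1\le q\le A+M$ on $[0,(1+M)^{-1}]$. Parabolic estimates near $x=0$ then show that $t$ has type $C$ at $0$. So there are $k_j\ge k_0$ and $s_j\to t$ for which the corresponding $q_j$ satisfy $q_j(0)\to\infty$. Necessarily $k_j\to\infty$.

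As long as $q_j>0$, the function $y=q_j+Mx$ satisfies $y'\ge-y^p$. Hence
\[
q_j(x)\ge\bigl(q_j(0)^{1-p}+(p-1)x\bigr)^{-1/(p-1)}-Mx.
\]
Fix $a\in(0,1)$ with $U'(a)>Ma$. For large $j$ the right side is positive on $[0,a]$, so the inequality holds on all of $[0,a]$. Letting $j\to\infty$ gives $u_x(x,t)\ge U'(x)-Mx$ on $(0,a)$.

For the upper bound, let $y=u_x(\cdot,t)-Mx$. Then $y'\le-|u_x|^p$. If $y(x)>0$, then on $(0,x]$ we have $y>0$ and $y'\le-y^p$, that is, $(y^{1-p})'\ge p-1$. Thus $y(x)\le U'(x)$.
\end{proof}

We record three consequences. First, $\cT$ is exactly the set of times which have neither type at $0$. Second,
\begin{equation}\label{flat}
w(x,t)=O(x^2)\ \text{ as }x\to0,\qquad\text{for each }t\in\cT.
\end{equation}
Third, we may apply the lemma to $u(1-x,t)$. For each $t>0$,
\begin{equation}\label{right}
\text{either $t$ has type $C$ at $1$, or }\lim_{x\to1}u_x(x,t)=-\infty,
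\end{equation}
where type $C$ at $1$ is defined by reflection. Since $U(1)>0$ and $U'(1)$ is finite, \eqref{right} shows that $w(\cdot,t)\not\equiv0$.

\section{Zero number properties}\label{S6}

For $t\ge0$, let $Z(t)$ be the supremum of the integers $j\ge1$ for which there are points
\begin{equation}\label{alt}
0<x_1<\dots<x_j<1\quad\text{with}\quad(-1)^{j-i}w(x_i,t)>0,\quad 1\le i\le j.
\end{equation}
Set $Z(t)=0$ if $w(\cdot,t)\le0$. So $Z$ counts alternating sequences that end with a positive sign. Since $w(1,0)<0$, we have $Z(0)=N(0)$.

If $Z(t)$ is finite, a longest sequence \eqref{alt} cannot be extended to the left. Near $x=0$, the function $w(\cdot,t)$ is negative when $t$ has type $C$ at $0$ and positive when $t$ has type $L$ at $0$. Therefore
\begin{equation}\label{parity}
Z(t)\text{ is even for type $C$ at $0$, and odd for type $L$ at $0$.}
\end{equation}

The next proof adapts the classical argument by nodal domains \cite{Ma}. It uses a standard fact of plane topology: if $p_1,p_2,p_3,p_4$ lie in cyclic order on the boundary of a closed rectangle, then any path in the rectangle from $p_1$ to $p_3$ meets any path in it from $p_2$ to $p_4$.

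\begin{proposition}\label{mono}
The function $Z$ is nonincreasing on $[0,\infty)$ and finite on $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $0\le s<t$ and let $x_1,\dots,x_j$ satisfy \eqref{alt}. Denote by $D_i$ the component of $(x_i,t)$ in the set
\[
\{(x,\tau)\in(0,1)\times[s,t];\ (-1)^{j-i}w(x,\tau)>0\}.
\]
It is relatively open and path connected. At every point of $\overline{D_i}\setminus D_i$, either $w=0$ or $x\in\{0,1\}$. We claim that each $D_i$ reaches the level $\tau=s$.

Suppose that $w>0$ in $D_i$ and that $D_i$ does not reach this level. On $\overline{D_i}\setminus D_i$ we have $u_k\le U$, because $u_k\le u$ everywhere and $u_k=0$ for $x\in\{0,1\}$. Lemma~\ref{comp} gives $u_k\le U$ in $D_i$. Letting $k\to\infty$ contradicts $w>0$.

In particular, $D_j$ contains a path $\pi$ from $(x_j,t)$ to the level $s$. This path lies in $\{x\le b\}$ for some $b<1$.

Now suppose that $w<0$ in $D_i$, so that $i<j$. Then $D_i\subset\{x\le b\}$. Indeed, otherwise a path in $D_i$ followed by a horizontal segment would join $(x_i,t)$ to the side $x=1$ without meeting $\pi$. Since $w\ge0$ at $x=0$, it follows that $U\le u$ on $\overline{D_i}\setminus D_i$. If $D_i$ did not reach the level $s$, Lemma~\ref{comp} would give $w\ge0$ in $D_i$. This proves the claim.

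Join $(x_i,t)$ to a point $(y_i,s)$ within $D_i$. Consecutive paths are disjoint, since $w$ has opposite signs on them. So $y_1<\dots<y_j$, and $Z(s)\ge j$. This proves the monotonicity.

It remains to show that $Z(t)<\infty$ for $0<t<T(\phi)$. We use Angenent's theorem \cite{An}: if $w_t=w_{xx}+bw_x$ in a compact rectangle, with $b,b_x,b_t$ bounded and $w\ne0$ on the lateral sides, then $w$ has finitely many zeros at each interior time level. On a compact subinterval of $(0,T(\phi))$ the function $u$ is Lipschitz in $x$ and vanishes at both ends. So $w<0$ for $x\in(0,\eta]\cup[1-\eta,1)$, for some $\eta>0$. On $[\eta,1-\eta]$, the function $w$ solves such an equation with
\[
b=p\int_0^1|U'+\mu w_x|^{p-2}(U'+\mu w_x)\,d\mu.
\]
This coefficient is $C^1$ because $p>2$ and $u_x$ is $C^1$ by interior regularity.
\end{proof}

The last ingredient is a boundary point lemma. As in \cite[Section~7]{MS}, we obtain a contradiction between \eqref{flat} and a linear lower bound coming from the heat equation. Adding a caloric function directly to $U$ removes the need for any information on the sign of $w_x$ or $u_t$.

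\begin{proposition}\label{drop}
If $t\in\cT$ and $0<s<t$, then $Z(s)>Z(t)$.
\end{proposition}

\begin{proof}
Otherwise $Z$ equals a constant $j<\infty$ on $[s,t]$. We first find $\omega\in\{-1,1\}$, $a\in(0,1)$ and $t_0\in(s,t)$ such that
\begin{equation}\label{strip}
\omega w\ge0\ \text{ in }[0,a]\times[t_0,t],\qquad \omega w>0\ \text{ on }\{a\}\times[t_0,t].
\end{equation}
If $j\ge1$, take points as in \eqref{alt}, and set $a=x_1$ and $\omega=(-1)^{j-1}$. The signs at these points persist on some interval $[t_0,t]$. A point to the left of $a$ with $\omega w<0$ at one of these times would give $Z\ge j+1$. If $j=0$, then $w\le0$ for all times in $[s,t]$. We take $\omega=-1$ and a point $a$ with $w(a,t)<0$, which exists because $w(\cdot,t)\not\equiv0$.

Let $G(y,\tau)=\tau^{-1/2}e^{-y^2/(4\tau)}$ and
\[
z(x,\tau)=G(2-x,\tau-t_0)-G(2+x,\tau-t_0).
\]
This function extends smoothly to $[0,1]\times[t_0,t]$ and solves the heat equation. It vanishes for $x=0$ and for $\tau=t_0$, and $z_x>0$ for $\tau>t_0$. Choose $\kappa>0$ so small that $\kappa z\le\omega w$ on $\{a\}\times[t_0,t]$ and $\kappa z_x\le U'(1)$ throughout. Then $V=U+\omega\kappa z$ satisfies
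\[
\omega PV=\omega\bigl[(U')^p-(U'+\omega\kappa z_x)^p\bigr]\le0.
\]
By \eqref{strip}, $\omega(u-V)\ge0$ on the parabolic boundary of $(0,a)\times(t_0,t]$. Lemma~\ref{comp} now gives $\omega w(x,t)\ge\kappa z(x,t)\ge cx$ on $(0,a)$, for some $c>0$. This contradicts \eqref{flat}.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

Fix $s\in(0,T(\phi))$, so that $\cT\subset(s,\infty)$. If $t_1<\dots<t_j$ belong to $\cT$, then Propositions~\ref{mono} and~\ref{drop} give
\[
\infty>Z(s)>Z(t_1)>\dots>Z(t_j)\ge0.
\]
Hence $\#\cT\le Z(s)\le Z(0)=N(0)$, which proves (i).

By Section~\ref{S5}, the set $(0,\infty)\setminus\cT$ is the disjoint union of two open sets, the times of type $C$ at $0$ and the times of type $L$ at $0$. Each component lies in one of them, which proves (ii).\qed

\section{Proof of Theorem~\ref{T4}}

\textbf{Step 1.} \emph{Choice of the initial data.}
The function $V(x)=U(2-x)-U(1)$ is a smooth decreasing steady state on $[0,1]$ with $V(1)=0$. Take $\Gamma=\{0\}$, and take $r<\frac12$ with $Kr^\alpha\le V(\frac12)$. Let $\phi=\phi_\theta$ be given by Proposition~\ref{select} for the prescribed word.

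Since $\phi\le V$, we have $u\le V$ by \eqref{super}. This excludes the second alternative in \eqref{right}. So all times have type $C$ at $1$, which is the last assertion of the theorem. It also follows that the type of a time is the same as its type at $0$. By Proposition~\ref{select}(b), each interval $(S_{j-1},S_j)$ meets $\cT$.

By \eqref{data}, $\phi-U=(\Theta-c_p)x^\alpha$. If this function has $N$ sign changes, the mean value theorem gives $N$ points at which $\Theta'$ has alternating signs. But $\Theta'$ vanishes outside the $2m$ gaps and does not change sign in any one of them. Hence $Z(0)\le2m$.

\medskip
\textbf{Step 2.} \emph{Counting the transitions.}
Let $n_j=Z(S_{j-1})-Z(S_j)$. By Proposition~\ref{drop}, $n_j\ge1$. By \eqref{parity}, $n_j$ is even if $\sigma_{j-1}=\sigma_j$. Thus $n_j\ge i_j-i_{j-1}$ for all $j$, and
\[
2m\ge Z(0)\ge Z(S_0)-Z(S_\ell)=\sum_{j=1}^\ell n_j\ge i_\ell=2m.
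\]
Consequently $n_j=i_j-i_{j-1}$ for all $j$, and $Z(S_\ell)=0$. By Proposition~\ref{drop}, there is no transition after $S_\ell$. There is none before $S_0$, since $S_0<T(\phi)$.

Suppose that some $(S_{j-1},S_j)$ contains two points of $\cT$. Then $n_j\ge2$, so $n_j=2$ and $\sigma_{j-1}=\sigma_j$. As $\cT$ is finite, there is a time $t\notin\cT$ between these two points. It has type $\sigma_j$ by Proposition~\ref{select}(c). The three numbers $Z(S_{j-1})>Z(t)>Z(S_j)$ therefore have the same parity, so $n_j\ge4$. This is a contradiction.

Hence $\cT=\{t_1,\dots,t_\ell\}$ with $S_{j-1}<t_j<S_j$. For $0\le j\le\ell$, the interval $(t_j,t_{j+1})$ contains $S_j$, so all its times have type $\sigma_j$ at $0$ by Theorem~\ref{T3}(ii).\qed

\end{document}
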